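\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}

\begin{document}

\title[Linking numbers and Nielsen realization]{Linking numbers and the generalized Nielsen realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block and Weinberger showed that a proper cocompact action of a group
on Euclidean space can fail to extend to a finite extension of the
group, even one with no new torsion. We give a proof that uses no
$L$-theory, topological rigidity or hyperbolization. The example comes
from surgery on one Hopf link in the $7$-torus and the reflection
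group trick. The obstruction is a torsion intersection class of fixed
sets. It applies to all topological actions, so the same example
recovers their counterexample to Nielsen realization.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed aspherical manifold with fundamental group $\pi$.
Its self homotopy equivalences, taken up to homotopy, form the group
$\Out(\pi)$. The generalized Nielsen problem asks whether every finite
subgroup $G\subset\Out(\pi)$ comes from a topological action on $M$.

The lifts of such an action to the universal cover form an extension
\begin{equation}\label{ext}
1\to\pi\to\Pi\to G\to 1 .
\end{equation}
Raymond and Scott \cite{RS} found outer actions that belong to no
extension. When $\pi$ has trivial center, each outer action belongs to
exactly one \cite[IV.6.8]{Brown}, and the problem is to extend the
deck action from $\pi$ to $\Pi$. In this form it also makes sense for
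groups $\pi$ with torsion. Block and Weinberger proved that the answer
can be negative even if $\Pi$ has no further torsion. Our purpose is
to give a simpler proof of their theorem
\cite[Theorem 1.4]{BW}.\footnote{Numbers refer to the arXiv version of
\cite{BW}. Manifolds have no boundary unless one is indicated.}

\begin{thm}\label{main}
There is an extension \eqref{ext}, with $G=\bZ/8$, for which the
following hold.
\begin{enumerate}
\item All elements of finite order in $\Pi$ belong to $\pi$.
\item $\pi$ has a torsion free subgroup of index two.
\item $\pi$ has a properly discontinuous cocompact action on
$\Real^{10}$ in which the fixed set of each finite subgroup is
homeomorphic to a Euclidean space.
\item This action does not extend to $\Pi$. Indeed, $\Pi$ has no
properly discontinuous cocompact action on any contractible manifold,
whatever the fixed sets.
\item $\Pi$ acts properly discontinuously and cocompactly on a
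contractible space in which each finite subgroup has contractible
fixed set.
\end{enumerate}
\end{thm}

\begin{rem}
Cocompactness in (4) is implicit in \cite{BW}, and it cannot be
dropped. For any extension with $G$ finite that satisfies (1) and (3),
$\Pi$ acts properly discontinuously on the coinduced space
$\mathrm{Map}_\pi(\Pi,\Real^{n})\cong\Real^{n|G|}$, and the fixed sets
of finite subgroups are products of Euclidean spaces. On the other
hand, a properly discontinuous action of our $\Pi$ on $\Real^{10}$
would automatically be cocompact, because $\Pi$ has a torsion free
subgroup with $H_{10}\ne0$.
\end{rem}

The same example proves the other two theorems of \cite{BW}.

\begin{thm}\label{nielsen}
There is a closed aspherical manifold $V$, with centerless fundamental
group, and a subgroup $\bZ/2\subset\Out(\pi_1V)$ that is not induced
by any involution of $V$.
\end{thm}

The asymptotic homology $HX_*$ of a group is called \emph{simple} if
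it is $\bZ$ in one degree and zero in the others.

\begin{thm}\label{coarse}
Some group of virtually finite type has simple asymptotic homology,
yet acts properly and cocompactly on no contractible manifold.
\end{thm}

There are two constructions in \cite{BW}, and both rest on relative
hyperbolization and the rigidity of tori. The first uses Cappell's
UNil groups, taming, Browder's isovariance theorem and a proper total
surgery obstruction. Cappell, Weinberger and Yan \cite{CWY}
streamlined and extended it, again by means of UNil. The second
changes the linking of fixed tori by Shirokova's finger moves
\cite{Sh}, and finds an obstruction in the intersection numbers of the
fixed set. It needs a theorem realizing the moved tori as a fixed set,
equivariant smoothing theory, and the homotopy invariance of
equivariant tangent bundles. It is not used there for
Theorem~\ref{nielsen}, since the fixed sets of a hypothetical action
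might be wild. For positive results when the fixed sets have small
dimension, see \cite{DLu,Kr}.

The second construction is the closest to ours. From \cite{BW} we take
the idea of turning linking numbers into intersections, the device of
gluing once by an equivariant map and once by a homeomorphism, and the
final product with a circle. Linking numbers of fixed sets were
studied earlier by tom Dieck and L\"offler \cite{tDL}. The reflection
trick is due to Davis \cite{D1}, and it was used equivariantly by
Davis and Leary \cite{DL}. The comparison of fixed sets with
centralizers by Smith theory goes back to Conner and Raymond
\cite{CR}.

What we add is an explicit exotic involution, and a mapping torus
which makes the intersection class torsion, so that it visibly dies in
a cyclic cover. The class is detected with $\bZ/8$ coefficients, and
for this reason wild fixed sets cause no difficulty. We treat only
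involutions, which suffice for the three theorems; the second
construction of \cite{BW} also concerns odd primes.

\section{The construction}

We first build an involution of the $7$-torus whose fixed tori have
linking number $\pm4$. We place it on the boundary of an aspherical
manifold containing a circle $c$ of order $8$ in homology. The
involution extends inward up to homotopy, but its fixed sets are then
forced to meet in the class $4[c]$. Over an $8$-fold cover it extends
to a true involution. Reflections then close up the boundary.

For a compact connected space $Z$ with an involution, $\orb Z$ denotes
the group of all lifts of the involution and of the identity to the
universal cover $\tilde Z$. It contains $\pi_1Z$ with index two, and
acts properly discontinuously and cocompactly on $\tilde Z$. A dot
denotes the intersection product in an oriented manifold. It can be
computed in any neighborhood of the set where the two cycles meet
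\cite[VIII.13]{Dold}.

\subsection{Hopf link technique}

Let $T=\Real^7/\bZ^7=T^3\times T^4$, and let $\sigma(x,y)=(x,-y)$.
This involution preserves orientation. Choose distinct points
$y_1,\dots,y_4\in T^4$ with $2y_i=0$, and put
\[
F_i=T^3\times\{y_i\},\qquad A=F_1-F_3,\qquad B=F_2-F_4 .
\]
The cycles $A$ and $B$ bound disjoint chains of the form
$T^3\times\text{arc}$, so $\lk(A,B)=0$.

\begin{prop}\label{torus}
There are a smooth involution $\tau$ of $T$ and a map $h\colon T\to T$,
homotopic to the identity, such that $h\tau=\sigma h$ and $h$ carries
$T^\tau$ homeomorphically onto $T^\sigma$. Moreover, if $F_i'$, $A'$,
$B'$ are the cycles in $T^\tau$ corresponding to $F_i$, $A$, $B$, then
$\lk(A',B')=\pm4$.
\end{prop}

\begin{proof}
\emph{The link.} Near a fixed point, write $\sigma(x,u,t)=(x,-u,-t)$ on
$\Real^3\times\Real^3\times\Real$, and consider the $4$-disk
\[
\Delta=\{(u,u,t): |u|^2+(t-1)^2\le4\}.
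\]
The planes of $\Delta$ and $\sigma\Delta$ meet in the $t$-axis, where
the disks cut out $[-1,3]$ and $[-3,1]$. Hence $\partial\Delta$ and
$\sigma\partial\Delta$ are disjoint, and $\Delta$ meets
$\sigma\partial\Delta$ in one point, transversally. The sign of this
point does not depend on the orientation of $\Delta$, and it is
reversed for the mirror image of $\Delta$ under $x_1\mapsto-x_1$. The
disk $\Delta$ also meets the fixed set in one point, transversally.

Take three small disjoint invariant balls, one centered on $F_1$ and
two on $F_2$, the last two lying in a larger invariant ball $\beta$.
Put scaled copies $\Delta_1,\Delta_2$ of $\Delta$ in the first two,
and a mirror image $\Delta_3$ in the third. Orient each disk to meet
$F_1$ or $F_2$ positively. Join $\partial\Delta_1$ to
$\partial\Delta_2$ by an arc, and $\partial\Delta_2$ to
$\partial\Delta_3$ by an arc in $\beta$. By general position, these
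arcs and their $\sigma$-images are four disjoint arcs which meet the
disks $\Delta_k,\sigma\Delta_k$ only at their ends, each end lying on
just one disk. Boundary connected sum along the two arcs gives an
oriented $4$-disk $D$. Its boundary $S$ is disjoint from $\sigma S$,
hence from $T^\sigma$, and
\begin{equation}\label{numbers}
A\cdot D=1,\qquad B\cdot D=2 .
\end{equation}

The disk $D$ meets $\sigma S$ in three points. Those in $\Delta_2$ and
$\Delta_3$ have opposite signs and have a Whitney circle in the ball
$\beta$. Both $D$ and $\sigma S$ have codimension at least three, so
the Whitney trick \cite[Theorem 6.6]{Mi} removes these two points by
an isotopy of $D$ fixed near $S$. This preserves \eqref{numbers}. Now
$D$ meets $\sigma S$ transversally in a single point.

\emph{The surgery.} Frame $S$ by its normal in $D$ and a
trivialization of the normal bundle of $D$. Give $\sigma S$ the image
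framing. Let $T_0$ be the complement of a thin open invariant tubular
neighborhood of $S\cup\sigma S$. Surgery on the two spheres gives a
manifold $T'$, the union of $T_0$ and two copies of $\bD^4\times S^3$.
Extend $\sigma|T_0$ to an involution $\tau$ of $T'$ exchanging these
copies. Its fixed set is $T^\sigma\subset T_0$. Since $S^3\times S^3$
is simply connected and $T$ is aspherical, the inclusion of $T_0$ in
$T$ extends over one copy, and then by symmetry to an equivariant map
$h\colon T'\to T$.

If we forget the involution, the two surgeries cancel. Indeed,
shrinking $D$ moves $S$, in the complement of $\sigma S$, to a
meridian of $\sigma S$ with its product framing. After the surgery on
$\sigma S$, this meridian is parallel to the belt sphere
$0\times S^3$, and surgery on the belt sphere undoes the first
surgery. So there is a diffeomorphism $T'\to T$ which is the identity
outside a small neighborhood of $D\cup\sigma S$. Loops generating
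$\pi_1T$ can be chosen outside this neighborhood, so the
diffeomorphism is homotopic to $h$. We use it to identify $T'$ with
$T$. It remains to compute the linking number of $A$ and $B$ in $T'$.

\emph{The linking number.} Let $\mu\subset\partial T_0$ be the
oriented meridian of $\sigma S$, so that $\tau\mu$ is the oriented
meridian of $S$. Take a chain in $T-A$ bounded by $B$. Since
$B\cdot\sigma D=B\cdot D=2$, it has the same intersection number
$\pm2$ with $S$ and with $\sigma S$. Cutting out its part in the two
tubes shows that $B$ is homologous in $T_0-A$ to $\pm2(\mu+\tau\mu)$.

The boundary of $D\cap T_0$ consists of a meridian of $\sigma S$ and a
parallel of $S$. The parallel bounds a disk $\bD^4\times\text{point}$
in $T'$. Thus $\mu$ bounds a chain $D'$ in $T'$, and $A\cdot D'=\pm1$
by \eqref{numbers}. As $\tau$ preserves orientation and fixes $A$, we
have $A\cdot\tau D'=A\cdot D'$. The linking number is therefore
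$\pm2\,A\cdot(D'+\tau D')=\pm4$.
\end{proof}

\subsection{Mapping torus technique}

Let $P$ be a $2$-sphere with eight holes, permuted cyclically by a
rotation $\rho$ of order eight. Let $c$ be one boundary circle, and
let $v=(\frac18,0,\dots,0)\in\Real^7$. Put
\[
Y_0=(P\times T)\big/\,(p,x)\sim(\rho p,x+v).
\]
This is a compact oriented aspherical $9$-manifold with boundary
$c\times T$. Since $\sigma v=v$, the involution $\sigma$ acts on it.

The manifold $Y_0$ is the product of $T^6$ with the mapping torus of
$\rho$. The group $H_1(P)$ is generated by the eight circles
$\rho^kc$, with the one relation that their sum is zero. Hence
\begin{equation}\label{order}
H_1(Y_0)=\bZ^7\oplus H_1(P)/(\rho-1)H_1(P)=\bZ^7\oplus\bZ/8,
\end{equation}
and $[c]$ generates the last summand.

Attach a collar $c\times T\times[0,1]$ to $Y_0$ in two ways. Gluing
$(p,x,0)$ to $(p,x)$ gives a manifold $Y\cong Y_0$. Gluing $(p,x,0)$
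to $(p,h(x))$ gives a space $X$ with an involution, equal to $\sigma$
on $Y_0$ and to $\tau$ on the collar. Write
$\partial X=\partial Y=c\times T\times\{1\}$. A homotopy $h_t$ from
$h_0=h$ to the identity defines a homotopy equivalence
\[
e\colon X\to Y,\qquad e|Y_0=\mathrm{id},\qquad e(p,x,t)=(p,h_t(x),t),
\]
which is the identity on the boundary.

Let $C_i\subset X$ be the union of the image of $P\times F_i$ with
$c\times F_i'\times[0,1]$. It is a component of the fixed set, and a
compact $5$-manifold with boundary, which we orient like
$P\times F_i$.

\begin{prop}\label{block}
The sets $e(C_i)$ meet one another only in the open collar, and
\[
e(C_1-C_3)\cdot e(C_2-C_4)=\pm4[c]\ne0\quad\text{in }H_1(Y;\bZ/8).
\]
\end{prop}

\begin{proof}
The first claim holds because the $F_i$ are disjoint, as are the
$F_i'$. In the collar the two cycles are $c\times\mathcal A$ and
$c\times\mathcal B$, where $\mathcal A$ and $\mathcal B$ are the
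tracks of $A'$ and $B'$ in $T\times[0,1]$ under $h_t$. Cap off the
tracks at four different levels of $T\times\Real$. Any two cycles in
$T\times\Real$ have intersection number zero, so
\[
\mathcal A\cdot\mathcal B=\pm\bigl(\lk(A',B')-\lk(A,B)\bigr)=\pm4 .
\]
The product is thus $\pm4[c]$, which is nonzero by \eqref{order}.
\end{proof}

The space $X$ retracts equivariantly onto $Y_0$. Let $\hat X\to X$ be
the $8$-fold cover extending $P\times T\to Y_0$, with the lifted
involution that equals $1\times\sigma$ on $P\times T$. Let $N$ be the
manifold $P\times T$ with the involution $1\times\tau$.

\begin{prop}\label{cover}
There is an equivariant map $N\to\hat X$ which is a homotopy
equivalence, and which restricts to homeomorphisms of the boundaries
and of the fixed sets.
\end{prop}

\begin{proof}
Choose a continuous $f\colon P\to\Real$ equal to $k$ on $\rho^kc$ for
$0\le k\le7$, and define
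\[
g\colon P\times T\to P\times T,\qquad g(p,x)=(p,\,h(x)+f(p)v).
\]
This map is homotopic to the identity and intertwines $\tau$ with
$\sigma$. It carries $P\times T^\tau$ homeomorphically onto
$P\times T^\sigma$. By construction, $\hat X$ is $P\times T$ with
$\partial P\times T\times[0,1]$ attached by the restriction of $g$.
Regard $N$ as $P\times T$ with the same collar attached by the
identity. The required map is $g$ on $P\times T$ and the identity on
the collar.
\end{proof}

In particular, each component of the fixed set of $N$ is a
$\pi_1$-injective copy of $P\times T^3$.

\subsection{Reflection group technique}

Let $Z$ be a PL manifold whose boundary is PL triangulated as a flag
complex. For a vertex $s$ of $\partial Z$, let $s^*\subset\partial Z$
be the dual cell, that is, the closed star of $s$ in the barycentric
subdivision. It meets a subcomplex only if $s$ belongs to that
subcomplex. Let $W$ be the group generated by the vertices, with
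relations $s^2=1$, and $st=ts$ for adjacent $s,t$. Put
\[
U(Z)=(W\times Z)\big/\,(w,z)\sim(ws,z)\ \text{ for }z\in s^* .
\]
Davis's theorem says that \emph{if $Z$ is contractible, then $U(Z)$ is
a contractible PL manifold without boundary}. The action of $W$ is
proper, and each stabilizer is conjugate to a subgroup generated by
pairwise adjacent vertices. See \cite{D1} and \cite[Chapter 11]{D2}.

Choose a smooth triangulation of $\partial X=c\times T$ in which
$\tau$ is simplicial \cite{Il}, and let $L$ be its barycentric
subdivision. Then $L$ is a flag complex, the fixed set is a full
subcomplex, and adjacent vertices lie in different $\tau$-orbits. Let
$J$ be the $\bZ/2$-vector space with these orbits of vertices as
basis.

For $Z=X,Y,\hat X$ or $N$, the boundary $\partial Z$ is a covering
space of $L$. So it is triangulated, and each vertex $s$ determines a
basis vector $\bar s\in J$. Put
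\[
R(Z)=(J\times Z)\big/\,(j,z)\sim(j+\bar s,z)\ \text{ for }z\in s^* .
\]
This compact space is a union of \emph{chambers} $j\times Z$, and the
projection to $Z$ retracts it onto $0\times Z$. The involutions of
$X$, $\hat X$ and $N$ act on $R(Z)$ through the second factor. In each
case the fixed set in $R(Z)$ is the preimage of the fixed set in $Z$.

For $Z=Y$ or $N$, apply Davis's theorem to $\tilde Z$. The stabilizers
inject into $J$ under the homomorphism $s\mapsto\bar s$, so its kernel
$W_0$ acts freely. Hence $U(\tilde Z)$ is the universal cover of
$R(Z)$, with deck group $W_0\rtimes\pi_1Z$. In particular $R(N)$ and
\[
V=R(Y)
\]
are closed aspherical $9$-manifolds. We orient $V$ by giving the
chamber $j\times Y$ the sign $(-1)^{|j|}$, where $|j|$ is the number
of nonzero coordinates of $j$.

Since the boundaries are collared, the maps $X\to Y$ and $N\to\hat X$
are homotopy equivalences relative to the boundary. They therefore
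induce homotopy equivalences $R(X)\to V$ and $R(N)\to R(\hat X)$. The
second is equivariant and is a homeomorphism on fixed sets. Define
\begin{gather*}
\Gamma=\orb R(X),\qquad \Gamma'=\orb R(\hat X)=\orb R(N),\\
\Pi=\Gamma\times\bZ,\qquad \pi=\Gamma'\times\bZ .
\end{gather*}

\subsection{Smith theory technique}

In this subsection homology and cohomology have coefficients in
$\bZ/8$. We use Smith's theorem that \emph{the fixed set of any
involution of a contractible manifold has the mod $2$ \v Cech
cohomology of a point} \cite[III.7]{Bredon}. By the coefficient exact
sequences, the same then holds mod $8$.

\begin{prop}\label{smith}
Let a group $\Lambda$ act properly discontinuously and cocompactly on
a contractible manifold $E$. Let $K$ be a torsion free subgroup of
index two, with $M=E/K$ orientable. For $\gamma\in\Lambda$ of order
two, let $K^\gamma$ be its centralizer in $K$, and let $I(\gamma)$ be
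the image of $H_*(K^\gamma)$ in $H_*(K)=H_*(M)$. If $\gamma$ and
$\delta$ have order two and are not conjugate, then
$I(\gamma)\cdot I(\delta)=0$.
\end{prop}

\begin{proof}
Since $K$ acts freely, stabilizers have order at most two. So distinct
involutions have disjoint fixed sets, and by properness these sets
form a locally finite family. It follows that the images
$M_\gamma,M_\delta\subset M$ of $E^\gamma,E^\delta$ are closed and
disjoint, and that $E^\gamma\to M_\gamma$ is a regular covering with
group $K^\gamma$. By Smith's theorem, its Cartan--Leray spectral
sequence \cite[Chapter V]{Gr}
\[
H^p(K^\gamma;\check H^q(E^\gamma))\Longrightarrow
\check H^{p+q}(M_\gamma)
\]
reduces to an isomorphism $H^*(K^\gamma)\cong\check H^*(M_\gamma)$,
compatible with restriction from $H^*(K)=H^*(M)$.

Let $O$ be an open neighborhood of $M_\gamma$. A class in $H^*(M)$
that vanishes on $O$ must then vanish on $K^\gamma$, so it pairs
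trivially with $I(\gamma)$. Over $\bZ/8$ the functor
$\operatorname{Hom}(-,\bZ/8)$ is exact and detects nonzero elements;
in particular cohomology is the dual of homology. Hence $I(\gamma)$
lies in the image of $H_*(O)$. The same holds for $\delta$, and the
two neighborhoods can be chosen disjoint.
\end{proof}

\begin{prop}\label{noaction}
Neither $\Gamma$ nor $\Pi$ acts properly discontinuously and
cocompactly on a contractible manifold.
\end{prop}

\begin{proof}
Let $J_i\subset J$ be spanned by the vertices of $\partial C_i$, and
form the chain
\[
\alpha_i=\sum_{j\in J_i}(-1)^{|j|}\,(j\times C_i)
\]
in $R(X)$. It is a cycle: $\partial C_i$ is the sum of the cells
$s^*\cap\partial C_i$ over its vertices $s$, and the copies of such a
cell in the chambers $j$ and $j+\bar s$ cancel.

Map these cycles to $V$. By Proposition~\ref{block}, two of them can
meet only in the interior of a chamber that both enter. The
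$\partial C_i$ are disjoint and pointwise fixed, so $J_i\cap J_k=0$
for $i\ne k$, and that chamber is $0\times Y$. Therefore
\begin{equation}\label{product}
(\alpha_1-\alpha_3)\cdot(\alpha_2-\alpha_4)=\pm4[c]\in H_1(V).
\end{equation}
This is nonzero, because $V$ retracts onto $Y$.

Let $K=\pi_1R(X)=\pi_1V$. The support of $\alpha_i$ is a connected
polyhedron in the fixed set of $R(X)$. Let $\gamma_i\in\Gamma$ be the
lift of the involution fixing a point above it. Then $\gamma_i$
centralizes the image of the fundamental group of the support, so
$[\alpha_i]$ comes from $H_5(K^{\gamma_i})$. The equivariant
projection $R(X)\to Y_0\to T^4$ sends $\gamma_i$ to the point
reflection of $\Real^4$ in a lift of $y_i$. These four reflections are
pairwise nonconjugate in $\bZ^4\rtimes\bZ/2$, so the $\gamma_i$ are
pairwise nonconjugate.

Suppose $\Gamma$ acted as stated on $E$. Then $E/K$ would be a closed
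manifold homotopy equivalent to $V$. By Poincar\'e duality it would be
orientable, with the same intersection product up to sign.
Proposition~\ref{smith} would then make \eqref{product} vanish, a
contradiction. For $\Pi$, use $V\times S^1$ and the cycles
$\alpha_i\times S^1$. The product becomes $\pm4[c]\times[S^1]$, which
is again nonzero.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{main}]
We take the five properties in order.

\smallskip\noindent(1) The map $R(X)\to Y_0\to\Real/\bZ$ given by
$(p,x)\mapsto8x_1$ is invariant under the involution, and it induces a
surjection $\theta\colon\Gamma\to\bZ$. The space $R(\hat X)$, with its
involution, is pulled back from the $8$-fold cover of this circle, so
$\Gamma'=\theta^{-1}(8\bZ)$. Thus $\pi$ is normal in $\Pi$ with
quotient $\bZ/8$. Every element of finite order lies in $\ker\theta$,
and so in $\pi$.

\smallskip\noindent(2) The fundamental group of the aspherical
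manifold $R(N)\times S^1$ is torsion free and has index two in $\pi$.
In particular, every nontrivial finite subgroup of $\Pi$ is generated
by an involution $\gamma\in\Gamma'$.

\smallskip\noindent(3) The group $\pi$ acts properly discontinuously
and cocompactly on $U(\tilde N)\times\Real$. The preimage of $N^\tau$
in $U(\tilde N)$ is the disjoint, locally finite union of the fixed
sets of the involutions $\gamma\in\Gamma'$. By Smith's theorem each of
these sets is nonempty and connected, so it is a component of that
preimage.

To identify the components, let $F$ be a component of the preimage of
$N^\tau$ in $\tilde N$. Then $F\cong\tilde P\times\Real^3$ is a
contractible PL manifold with boundary, and $\partial F$ is a full
subcomplex of $\partial\tilde N$. The Coxeter group of $\partial F$ is
thus the subgroup generated by its vertices, and the preimage of $F$
in $U(\tilde N)$ consists of disjoint copies of $U(F)$, one for each
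coset. So $\gamma$ fixes a copy of $U(F)\times\Real$ in
$U(\tilde N)\times\Real$.

By Davis's theorem, $U(\tilde N)$ and $U(F)$ are contractible PL
manifolds, of dimensions $9$ and $5$. By Stallings \cite{St},
\emph{the product of $\Real$ with a contractible PL manifold of
dimension at least four is homeomorphic to Euclidean space}. We obtain
$\Real^{10}$, with fixed sets $\Real^6$.

\smallskip\noindent(4) An extension of the action would be properly
discontinuous and cocompact, since $\pi$ has finite index. Both
assertions now follow from Proposition~\ref{noaction}.

\smallskip\noindent(5) Let $\Pi$ act on the universal cover of
$R(X)\times S^1$, which is contractible. The map $R(N)\to R(\hat X)$
is an isomorphism on fundamental groups and a homeomorphism on fixed
sets. Its lift therefore identifies the fixed set of each involution
$\gamma$ with the one found in (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nielsen}]
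We first check that $\pi_1V=W_0\rtimes\pi_1Y$ is centerless. The group
$\pi_1Y$ is infinite and torsion free, and it permutes the Coxeter
generators freely. Let $wa$ be central, with $w\in W_0$ and
$a\in\pi_1Y$. For distinct nonadjacent vertices $s,t$ we have
$(st)^2\in W_0$, so
\[
w\,(a(s)a(t))^2\,w^{-1}=(st)^2 .
\]
Map to the infinite dihedral group $\langle s,t\rangle$ by killing the
other generators. The right side survives, so $a$ preserves $\{s,t\}$,
and hence $a=1$. Now $w$ commutes with $\pi_1Y$, so the finite set of
letters in a reduced word for $w$ is $\pi_1Y$-invariant. It must be
empty.

The extension $\Gamma$ defines a homomorphism
$\bZ/2\to\Out(\pi_1V)$. It is injective, since the generator acts by
$-1$ on the quotient $\pi_1T^4$. If an involution of $V$ induced it,
the group of lifts would be isomorphic to $\Gamma$, by uniqueness of
the extension. This contradicts Proposition~\ref{noaction}.
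\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
The group $\Gamma$ contains $\pi_1V$ with index two. Asymptotic
homology is a quasi-isometry invariant, and for the fundamental group
of a finite aspherical complex it is the locally finite homology of
the universal cover \cite{BW2}. So $HX_*(\Gamma)$ is $\bZ$ in degree
$9$ and zero otherwise. Apply Proposition~\ref{noaction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} J.~Block and S.~Weinberger, \emph{On the generalized
Nielsen realization problem}, Comment. Math. Helv. \textbf{83} (2008),
21--33; arXiv:math/0508135.

\bibitem{BW2} J.~Block and S.~Weinberger, \emph{Large scale homology
theories and geometry}, Geometric Topology (Athens, GA, 1993), AMS/IP
Stud. Adv. Math. 2.1, 1997, 522--569.

\bibitem{Bredon} G.~Bredon, \emph{Introduction to Compact
Transformation Groups}, Academic Press, 1972.

\bibitem{Brown} K.~Brown, \emph{Cohomology of Groups}, Springer, 1982.

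\bibitem{CWY} S.~Cappell, S.~Weinberger and M.~Yan, \emph{Closed
aspherical manifolds with center}, J. Topol. \textbf{6} (2013),
1009--1018; arXiv:1108.2321.

\bibitem{CR} P.~Conner and F.~Raymond, \emph{Manifolds with few
periodic homeomorphisms}, Lecture Notes in Math. 299, Springer, 1972,
1--75.

\bibitem{DLu} J.~F.~Davis and W.~L\"uck, \emph{On Nielsen realization
and manifold models for classifying spaces}, arXiv:2303.15765.

\bibitem{D1} M.~W.~Davis, \emph{Groups generated by reflections and
aspherical manifolds not covered by Euclidean space}, Ann. of Math.
\textbf{117} (1983), 293--324.

\bibitem{D2} M.~W.~Davis, \emph{The Geometry and Topology of Coxeter
Groups}, Princeton Univ. Press, 2008.

\bibitem{DL} M.~W.~Davis and I.~J.~Leary, \emph{Some examples of
discrete group actions on aspherical manifolds}, High-Dimensional
Manifold Topology, World Scientific, 2003, 139--150.

\bibitem{tDL} T.~tom Dieck and P.~L\"offler, \emph{Verschlingung von
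Fixpunktmengen in Darstellungsformen~I}, Lecture Notes in Math. 1172,
Springer, 1985, 167--187.

\bibitem{Dold} A.~Dold, \emph{Lectures on Algebraic Topology},
Springer, 1972.

\bibitem{Gr} A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre
homologique}, T\^ohoku Math. J. \textbf{9} (1957), 119--221.

\bibitem{Il} S.~Illman, \emph{Smooth equivariant triangulations of
$G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978),
199--220.

\bibitem{Kr} C.~Kremer, \emph{On the Nielsen realisation problem for
cyclic groups of prime order}, arXiv:2608.30620.

\bibitem{Mi} J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem},
Princeton Univ. Press, 1965.

\bibitem{RS} F.~Raymond and L.~Scott, \emph{Failure of Nielsen's
theorem in higher dimensions}, Arch. Math. \textbf{29} (1977),
643--654.

\bibitem{Sh} N.~Shirokova, Ph.D. thesis, University of Chicago; see
the account in \cite[\S2.2]{BW}.

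\bibitem{St} J.~Stallings, \emph{The piecewise-linear structure of
Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962),
481--488.

\end{thebibliography}

\end{document}
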